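# THE SUPERSYMMETRIC PARTICLE SPECTRUM AT A GENERAL YUKAWA FIXED POINT

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the soft supersymmetry breaking parameters at the infrared quasi-fixed point of an arbitrary renormalizable superpotential, using the one-loop renormalization group equations (RGE). Any number of Yukawa couplings, complex phases and off-diagonal anomalous dimensions are allowed. We prove that the fixed point always exists and does not depend on the kinetic terms at the unification scale. The initial scalar masses and aligned trilinear couplings survive only through a constant matrix that generates a symmetry of the low-energy Yukawa couplings. For universal boundary conditions we obtain all trilinear couplings and scalar mass matrices in closed form in terms of anomalous dimensions. The low and high $\tan\beta$ fixed points of the minimal model, its singlet extension, and a model with R-parity violation are special cases.

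## 1. Introduction

How much of the supersymmetric spectrum is decided by a large Yukawa coupling? If the top coupling is large at the grand unified (GUT) scale $M_G$, its low-energy value approaches the quasi-fixed point of Hill [1]. Barger, Berger and Ohmann [2] integrated the RGE of the minimal supersymmetric standard model (MSSM) numerically near this point, with universal soft parameters $m_0$, $m_{1/2}$, $A_0$, and imposed the one-loop minimization conditions. They found a large Higgs mass parameter $|\mu|$, little sensitivity to $A_0$, and simple correlations among the masses. With the top coupling alone these features also follow from an analytic solution [3].

The minimization conditions have since been carried to three loops [4]. The top-only fixed point with TeV superpartners predicts too light a Higgs boson [5], so the interesting cases have further large couplings. For these the analytic results known to us are the following.

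- Kazakov and Moultaka [6] treated the top, bottom and tau couplings. They showed that the initial trilinear couplings and three sums of scalar masses are screened. The limiting soft terms are given by coupled integral equations that are solved by iteration.

- Mambrini, Moultaka and Rausch de Traubenberg [7] added a singlet and found that a coupling which starts large can vanish at the fixed point. With R-parity violation, the equations that decide which couplings survive were found to have two solutions, one of them spurious [8].

- Nevzorov and Trusov [9] studied the singlet model by separating off an early stage of Yukawa-dominated running, an idea we also use. They found the coefficients of $m_0^2$ exactly and those of $m_{1/2}^2$ numerically.

- Jack and Jones [10] analyzed the local stability of fixed ratios of couplings, for diagonal anomalous dimensions and one gauge coupling. Related sum rules for the soft masses hold at such fixed ratios [11] and at conformal fixed points [12].

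- Choi, Jeong and Okumura [13] gave a closed solution for several Yukawa couplings, neglecting off-diagonal anomalous dimensions. It requires special boundary values, such as the dilaton relations $A_0=-m_{1/2}$, $m_0^2=m_{1/2}^2/3$.

The quasi-fixed point has thus been treated one model at a time, with the field basis assumed not to rotate. Here we treat all superpotentials at once. Let $\gamma$ be the anomalous dimension matrix (times $16\pi^2$) and $s=\ln(M_G/Q)/8\pi^2$. For universal boundary conditions we prove that the scalar mass matrix at the fixed point is

$$
m^2=m_0^2\,(1-3\gamma_c)+|m_{1/2}|^2\Big[\gamma_c-\frac{d}{ds}\big(s^2\gamma\big)\Big]. \tag{1}
$$

The constant matrix $\gamma_c$ depends only on the superpotential. The right side is a polynomial in the low-energy couplings, so no RGE for a soft parameter has to be integrated. The full statement, which includes the trilinear couplings and nonuniversal boundary conditions, is in Section 6.

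Our method uses the fact that the Yukawa evolution is the gradient flow of a squared moment map. This structure is known from the study of marginal deformations [14]. The arguments of Section 3 are adapted from the corresponding mathematics [15]. The new steps are the control of the gauge interactions and soft terms uniformly in the size of the Yukawa couplings, and the spectrum that results.

As in Refs. [2,6–9], the soft parameters are evolved at one loop without thresholds. The fixed point is the limit of these equations for large initial couplings. We make no claim about higher orders.

## 2. Soft parameters for a general superpotential

Consider $n$ chiral fields with cubic superpotential $\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$. Terms of lower degree do not enter the equations below. The gauge group is anomaly free and has at most one U(1) factor, with traceless charge matrix $T$. The soft parameters are gaugino masses $M_a$, trilinear couplings $h^{ijk}$ and a Hermitian matrix $m^2$.

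All matrices below commute with the gauge generators, and hence with the Casimir matrices $C_a$. For a matrix $X$ and invariant symmetric tensors $u,v$ define

$$
(X\cdot u)^{ijk}=X^i_{\,l}u^{ljk}+X^j_{\,l}u^{ilk}+X^k_{\,l}u^{ijl},\qquad
P(u,v)^i_{\,j}=u^{ikl}\,\overline{v^{jkl}} .
$$

We write $P=P(Y,Y)$, and $G\circ u$ for the action of an invertible matrix on all three indices. Norms $|\ |$ and products $\langle\ ,\ \rangle$ are the Euclidean ones on components. Writing out the indices gives

$$
{\rm Tr}\,XP(u,v)=\tfrac13\langle v,X\cdot u\rangle,\qquad
P(X\cdot u,v)-P(u,X^\dagger\cdot v)=[X,P(u,v)] . \tag{2}
$$

Define

$$
\Lambda=2\sum_ag_a^2C_a,\qquad \gamma=\tfrac12P-\Lambda,\qquad
{\cal L}_YX=\tfrac14\big[P(X\cdot Y,Y)+P(Y,X^\dagger\cdot Y)\big].
$$

With a prime for $d/ds$, the one-loop RGE [16] are $(g_a^2)'=-b_ag_a^4$, $M_a'=-b_ag_a^2M_a$, and

$$
\begin{aligned}
Y'&=-\tfrac12\gamma\cdot Y,\\
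h'&=-\tfrac12\gamma\cdot h-\tfrac12P(h,Y)\cdot Y-2\sum_ag_a^2M_aC_a\cdot Y,\\
(m^2)'&=-{\cal L}_Ym^2-\tfrac12P(h,h)+4\sum_ag_a^2|M_a|^2C_a .
\end{aligned}\tag{3}
$$

We work on an interval $0\le s\le s_1$ on which the gauge couplings are finite. A label $G$ denotes a value at $s=0$.

We have left out the term $-g_1^2T\,{\rm Tr}(Tm^2)$ in the last equation. Gauge invariance and anomaly cancellation give ${\cal L}_YT=0$ and ${\rm Tr}\,TP(h,h)={\rm Tr}\,TC_a=0$. Since $b_1={\rm Tr}\,T^2$, the only effect of this term is to add $-sg_1^2T\,{\rm Tr}(Tm_G^2)$ to $m^2$. The addition vanishes for universal masses and is understood otherwise.

We call the trilinear couplings *aligned* if $h=A\cdot Y$ for some complex matrix $A$. Universal couplings correspond to $A_G=A_0/3$. Independent values of $A_t,A_b,A_\tau$ are aligned, as are arbitrary MSSM trilinear matrices when the Yukawa matrices are invertible. By the second identity in Eq. (2), $h=A\cdot Y$ solves its RGE when

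$$
A'=-{\cal L}_YA-2\sum_ag_a^2M_aC_a . \tag{4}
$$

Two inequalities control the evolution. First, ${\cal L}_Y$ is self-adjoint and nonnegative, because Eq. (2) gives

$$
{\rm Tr}\,X^\dagger{\cal L}_YX=\tfrac1{12}\big(|X\cdot Y|^2+|X^\dagger\cdot Y|^2\big). \tag{5}
$$

(On diagonal matrices this is the positivity conjectured in Ref. [10].) Second, ${\rm Tr}P^2$ is the fourth power of the Schatten 4-norm of $Y$, viewed as an $n\times n^2$ matrix, and so is convex. Its gradient is $\frac43P\cdot Y$. Therefore

$$
{\rm Re}\,\langle u-v,\;P(u,u)\cdot u-P(v,v)\cdot v\rangle\ge0 . \tag{6}
$$

From now on $c$ denotes a constant, not always the same, that is independent of the size of the initial Yukawa couplings. Since ${\rm Tr}P=|Y|^2$,

$$
(|Y|^2)'=-\tfrac32{\rm Tr}P^2+\langle Y,\Lambda\cdot Y\rangle\le-\frac{3}{2n}|Y|^4+c|Y|^2 .
$$

This is a linear inequality for $|Y|^{-2}$ and gives $s|Y|^2\le c$. Equations (4) and (5) give $(|A|^2)'\le-\frac16|h|^2+c|A|$, which bounds $|A|$ and then $\int|h|^2ds$. Finally $|m^2|'\le\frac12|h|^2+c$. For aligned couplings we thus have

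$$
s|Y|^2\le c,\qquad |A|\le c,\qquad \int_0^{s_1}|h|^2ds\le c,\qquad |m^2|\le c . \tag{7}
$$

Without gauge interactions the same steps give $\int|h|^2ds\le6|A_G|^2$ and $|m^2|\le|m_G^2|+3|A_G|^2$ on the whole half-line $s\ge0$.

If all gaugino masses equal $m_{1/2}$ at $M_G$, then for every solution $Y(s)$ a particular solution for the soft terms is

$$
A=m_{1/2}\big(s\gamma-\tfrac13\big),\qquad m^2=|m_{1/2}|^2\big[\tfrac13-(s^2\gamma)'\big]. \tag{8}
$$

For diagonal $\gamma$ this is the solution of Ref. [13]. The matrix form is verified in the Appendix.

## 3. Yukawa-Dominated Evolution: Gradient Method

Take $Y(0)=RY_0$ with $Y_0\ne0$ fixed and $R$ large. Close to $M_G$ the gauge couplings are unimportant, so we first set them to zero. Let $\hat Y(\sigma),\hat A(\sigma),\hat m^2(\sigma)$ be the gauge-free solution that starts from $Y_0,A_G,m_G^2$. The one that starts from $RY_0$ is then $R\hat Y(R^2s),\hat A(R^2s),\hat m^2(R^2s)$. Large $R$ therefore corresponds to large $\sigma$.

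In terms of $\hat y=\sqrt\sigma\,\hat Y$ and $\tau=\ln\sigma$,

$$
\frac{d\hat y}{d\tau}=\tfrac12\hat y-\tfrac14P(\hat y,\hat y)\cdot\hat y=-\nabla V(\hat y),\qquad
V(y)=\tfrac3{16}{\rm Tr}P(y,y)^2-\tfrac14|y|^2 .
$$

By the theorem of Łojasiewicz [17], a bounded trajectory of the gradient flow of a real analytic function on Euclidean space converges to a critical point. Our trajectory is bounded, because $V$ decreases along it and $V\to+\infty$ at large $|y|$. It begins at small nonzero $\hat y$, where $V<0$, so its limit is not zero. Hence

$$
\hat y\to Y_c\ne0,\qquad \gamma_c\equiv\tfrac12P(Y_c,Y_c),\qquad \gamma_c\cdot Y_c=Y_c . \tag{9}
$$

A change of the kinetic terms at $M_G$ replaces $Y_0$ by $G\circ Y_0$ with $G$ invertible. We show in the Appendix that this changes $Y_c$ only by a unitary rotation of the fields.

In a basis where $\gamma_c$ is diagonal, its entry $\gamma_{c,i}$ is positive if the field $i$ occurs in $Y_c$ and zero otherwise. Equation (9) says that $\gamma_{c,i}+\gamma_{c,j}+\gamma_{c,k}=1$ whenever $Y_c^{ijk}\neq0$. It follows that

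$$
0\le\gamma_c<1 . \tag{10}
$$

Let ${\cal S}$ be the kernel of ${\cal L}_{Y_c}$ and $\Pi$ the orthogonal projection onto it. By Eq. (5), ${\cal S}$ is spanned by the Hermitian matrices with $X\cdot Y_c=0$, that is, by the generators of the symmetries of $Y_c$. It contains $\gamma_c-\frac13$. Since ${\cal L}_Y1=\frac32P$, this implies

$$
{\cal L}_{Y_c}\gamma_c=\gamma_c . \tag{11}
$$

The soft terms approach ${\cal S}$. To state this, collect the variables as $\hat w=(\hat y,\hat A,\hat m^2)$ and fix $0<\theta<\frac12$. For $B,K\in{\cal S}$ with $K$ Hermitian put

$$
w_c=(Y_c,B,K),\qquad \eta(R)=\sup_{0<s\le s_1}s^\theta\,\big|\hat w(R^2s)-w_c\big| . \tag{12}
$$

We show in the Appendix that $\eta(R)\to0$ as $R\to\infty$ for the choice

$$
B=\Pi\hat A(R^2s_1),\qquad K=\Pi\hat m^2(R^2s_1). \tag{13}
$$

It is easy to find $\gamma_c$ for a *diagonal* model. By this we mean $Y=\sum_p\lambda_pe_p$, where the $e_p$ are orthogonal tensors that each join three multiplets, and

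$$
\gamma_f=\sum_pn_{fp}|\lambda_p|^2-\Lambda_f
$$

with no off-diagonal entries. For a diagonal matrix $X$ let $X_p$ be the sum of its entries on the three multiplets of $p$. Put $N_{pq}=\sum_{f\in p}n_{fq}$ and $\hat x_p=\lim\sigma|\hat\lambda_p|^2$.

The logarithmic $\tau$ derivative of $\sigma|\hat\lambda_p|^2$ tends to $1-(\gamma_c)_p$, and this quantity has a finite limit. For every coupling present in $Y_0$ we must therefore have

$$
\hat x_p\ge0,\qquad (N\hat x)_p\ge1,\qquad (N\hat x)_p=1\ \text{ if }\hat x_p>0 . \tag{14}
$$

Every solution of Eq. (14) gives the same $\gamma_{c,f}=\sum_pn_{fp}\hat x_p$. Indeed, if $X$ is real and diagonal with all $X_p\ge1$, then Eq. (2) gives

$$
{\rm Tr}\,\gamma_c(X-\gamma_c)=\tfrac16\sum_p\hat x_p|e_p|^2(X_p-1)\ge0,
$$

so that $|X|^2\ge|\gamma_c|^2+|X-\gamma_c|^2$. Thus $\gamma_c$ is the unique minimizer of ${\rm Tr}X^2$ subject to $X_p\ge1$.

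## 4. Models

In each case all the couplings listed are nonzero in $Y_0$.

**A. Low $\tan\beta$**

With $\lambda_t$ alone, $\hat x_t=\frac16$. Then $\gamma_c=(\frac12,\frac16,\frac13)$ on $(H_2,Q,U)$.

**B. High $\tan\beta$**

For $(\lambda_t,\lambda_b,\lambda_\tau)$ the nonzero $n_{fp}$ are $(3,1,2)$ on $(H_2,Q,U)$, $(3,1,2)$ on $(H_1,Q,D)$, and $(1,1,2)$ on $(H_1,L,E)$. Hence

$$
N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad \hat x=\tfrac1{61}(9,7,10).
$$

Near $\hat x$ the linearized flow has matrix $-{\rm diag}(\hat x)N$, with the simple eigenvalues $-1$ and $-(75\pm\sqrt{585})/122$. Therefore $|\hat y-Y_c|\le c\sigma^{-\nu}$ with $\nu=(75-\sqrt{585})/122\simeq0.42$.

**C. Singlet extension**

Add $\lambda SH_1H_2+\frac13\kappa S^3$, with $n_{f\lambda}=(2,1,1)$ on $(S,H_1,H_2)$ and $n_{S\kappa}=2$. For $(\lambda_t,\lambda,\kappa)$ we get $\hat x=(\frac4{27},\frac19,\frac1{18})$.

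If $\lambda_b$ and $\lambda_\tau$ are also large, Eq. (14) is solved by the values of model B with $\hat x_\kappa=\frac16$ and $\hat x_\lambda=0$, since $(N\hat x)_\lambda=\frac{58}{61}+\frac13>1$. This is the disappearance of $\lambda$ found in Ref. [7].

**D. Three heavy families**

Let the three Yukawa matrices be arbitrary complex invertible matrices. A linear redefinition of $U,D,E$ turns them into unit matrices, which form a diagonal model. Equation (14) is solved by

$$
12\hat x_u+\hat x_d=\hat x_u+12\hat x_d+3\hat x_e=9\hat x_d+6\hat x_e=1 .
$$

Thus $\hat x=(\frac7{89},\frac5{89},\frac{22}{267})$ for each family, whatever the initial angles and phases.

**E. R-parity violation**

Consider the six couplings studied in Ref. [8],

$$
W=\lambda_tQH_2U+QD_3(\lambda_bH_1+\lambda'L_3)+EL_3(\lambda_\tau H_1+\lambda L_2)+\lambda''UD_2D_3 .
$$

This model is not diagonal, since $H_1$, $L_2$ and $L_3$ mix. However, the two combinations in parentheses and $L_3$ are linearly independent. A linear redefinition therefore brings $W$ to the diagonal form

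$$
QH_2U+QH_1D_3+EL_3L_2+UD_2D_3 .
$$

The last coupling has $n_{fp}=2$ on each of its fields, and we find $\hat x=(\frac2{17},\frac2{17},\frac14,\frac3{34})$. The surviving couplings and their exponents $1-N_{pp}\hat x_p$ agree with the solution retained in Ref. [8]. With the mixing included there is no second solution.

## 5. Matching Approach to RGE Integration

We now restore the gauge couplings. Put $y=\sqrt s\,Y$ and $w=(y,A,m^2)$. Equations (3) and (4) become $w'=F(w)/s+J$, where

$$
\begin{aligned}
F(w)&=\Big(\tfrac12y-\tfrac14P(y,y)\cdot y,\ \ -{\cal L}_yA,\ \ -{\cal L}_ym^2-\tfrac12P(A\cdot y,A\cdot y)\Big),\\
J&=\Big(\tfrac12\Lambda\cdot y,\ \ -2\sum g_a^2M_aC_a,\ \ 4\sum g_a^2|M_a|^2C_a\Big).
\end{aligned}\tag{15}
$$

The factor $1/s$ is not integrable, so the usual continuous dependence on initial values gives no estimate uniform in $R$. The following lemma replaces it.

**Lemma.** *Let $w,\tilde w$ be bounded, piecewise smooth curves on $(0,s_1]$, and write $\Delta=w-\tilde w=(\Delta_y,\Delta_A,\Delta_m)$. Suppose that $\Delta\to0$ and $|\Delta_y|/\sqrt s\to d$ as $s\to0$, and that*

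$$
\Delta'=\frac{F(w)-F(\tilde w)}s+r,\qquad |r|\le c|\Delta_y|+\rho s^{-\theta},\qquad 0\le\theta<\tfrac12 .
$$

*Then $|\Delta|\le c\,(d\sqrt s+\rho s^{1-\theta})$.*

*Proof.* By Eq. (6) the cubic term cannot increase $|\Delta_y|$, so

$$
|\Delta_y|'\le\Big(\frac1{2s}+c\Big)|\Delta_y|+\rho s^{-\theta}.
$$

Gronwall's inequality for $|\Delta_y|/\sqrt s$ gives the claim for $\Delta_y$, since $s^{-\theta-1/2}$ is integrable. By Eq. (5) the terms $-{\cal L}_y\Delta_A$ and $-{\cal L}_y\Delta_m$ cannot increase the other two norms. Hence

$$
|\Delta_A|'\le\frac cs|\Delta_y|+\rho s^{-\theta},\qquad
|\Delta_m|'\le\frac cs\big(|\Delta_y|+|\Delta_A|\big)+\rho s^{-\theta}.
$$

Integrating these in turn completes the proof. ∎

We use the lemma in four steps. The curves involved are bounded uniformly in $R$ by Eq. (7).

1) *The fixed point trajectory.* The point $(Y_c,0,0)$ is a zero of $F$. Keep $w$ at this point for $s\le\epsilon$ and evolve it with the full RGE afterwards. The lemma, with $\theta=d=0$ and $\tilde w$ constant, gives $|w-(Y_c,0,0)|\le cs$ uniformly in $\epsilon$. By the Arzelà–Ascoli theorem a subsequence converges as $\epsilon\to0$ to a solution

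$$
w_*=(\sqrt s\,Y_*,A_*,m_*^2)=(Y_c,0,0)+O(s). \tag{16}
$$

The lemma with $\rho=d=0$ shows that this is the only solution with this behavior. We write $h_*=A_*\cdot Y_*$.

2) *Its symmetries.* The RGE are covariant under unitary rotations. By uniqueness, a rotation that fixes $Y_c$ also fixes $Y_*(s)$. Thus every $X\in{\cal S}$ satisfies $X\cdot Y_*=0$ and ${\cal L}_{Y_*}X=0$ at all scales. Consequently $w_\infty=w_*+(0,B,K)$ is also a solution, and $\Xi\equiv w_\infty-w_c$ is $O(s)$.

3) *Convergence.* Let $w_R$ be the full solution with initial values $RY_0,A_G,m_G^2$. Let $w^0(s)=\hat w(R^2s)$ be the gauge-free solution with the same initial values. The lemma with $r=J$ gives $|w_R-w^0|\le cs$.

Now apply the lemma to $w=w_R$ and $\tilde w=w^0+\Xi$. Their difference is $O(s)$, so $d=0$. Because $F(w_c)=0$, the remainder is

$$
r=\frac{F(w^0+\Xi)-F(w^0)-F(w_c+\Xi)+F(w_c)}s+J(w_R)-J(w_\infty).
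$$

The numerator is a mixed second difference of a polynomial, so it is at most $c|\Xi||w^0-w_c|\le c\eta s^{1-\theta}$. The difference of the $J$ terms is at most $c(|\Delta_y|+\eta s^{-\theta})$. The lemma gives $|\Delta|\le c\eta s^{1-\theta}$, and therefore

$$
|w_R-w_\infty|\le|\Delta|+|w^0-w_c|\le c\,\eta(R)\,s^{-\theta}. \tag{17}
$$

4) *Small couplings.* Change $Y(0)$ to $RY_0+Y_1$, where $Y_1$ may contain the light generations and their mixings. The lemma with $d=|Y_1|$ and $\rho=0$ shows that $w$ changes by at most $c|Y_1|\sqrt s$.

Next add to $h(0)$ a tensor $h_1$ with $|h_1|\le1$ (in a fixed mass unit), not necessarily aligned. Then $h=A\cdot Y+u$, where $u$ obeys the homogeneous part of the RGE for $h$. By Eq. (2),

$$
(|u|^2)'=-\langle u,\gamma\cdot u\rangle-3|P(u,Y)|^2\le c|u|^2 ,
$$

so $|u|\le c|h_1|$. The source term for $m^2$ changes by at most $c|h_1|/\sqrt s$. By Eq. (5), $m^2$ then changes by at most $c|h_1|$.

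## 6. Results

**Theorem.** *Fix the gauge couplings, the gaugino masses, any invariant tensor $Y_0\ne0$, any matrix $A_G$, any Hermitian $m_G^2$, and $0<s_0<s_1$. Solve Eq. (3) with*

$$
Y(0)=RY_0+Y_1,\qquad h(0)=A_G\cdot Y(0)+h_1,\qquad |Y_1|,|h_1|\le1 .
$$

**(a) Existence and screening.** *For $s_0\le s\le s_1$,*

$$
|Y-Y_*|+|h-h_*|+|m^2-m_*^2-K|\le c\,\big(\eta(R)+|Y_1|+|h_1|\big), \tag{18}
$$

*where $\eta(R)\to0$ as $R\to\infty$. The functions $Y_*,h_*,m_*^2$ do not depend on $A_G$ or $m_G^2$. The Hermitian matrix $K$ may depend on $R$ but not on $s$. It satisfies $K\cdot Y_*=0$ and $|K|\le|m_G^2|+3|A_G|^2$.*

**(b) Independence of the kinetic terms.** *Replacing $Y_0$ by $G\circ Y_0$ changes $Y_*,h_*,m_*^2$ only by a constant unitary rotation.*

**(c) Universal gaugino masses.** *If $M_a(0)=m_{1/2}$ for all $a$, then, with $\gamma$ evaluated on $Y_*$,*

$$
h_*=m_{1/2}\,(s\gamma\cdot Y_*-Y_*),\qquad m_*^2=|m_{1/2}|^2\big[\gamma_c-(s^2\gamma)'\big]. \tag{19}
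$$

**(d) Universal scalar terms.** *If $m_G^2=m_0^2$ and $A_G=A_0/3$, one may take*

$$
K=m_0^2\,(1-3\gamma_c). \tag{20}
$$

*If in addition $|\hat y-Y_c|\le c\sigma^{-\nu}$ with $0<\nu<\frac12$, one may take $\eta(R)\le cR^{-2\nu}$.*

**(e) Nonuniversal scalar masses.** *If every $X\in{\cal S}$ annihilates $Y_0$ and commutes with $A_G$, then $K=\Pi m_G^2$.*

*Proof.* Part (a) is Eq. (17) with the choice (13), together with steps 2 and 4. Part (b) follows from the corresponding property of $Y_c$ and the uniqueness of $w_*$.

For (c), evaluate the solution (8) on $Y_*$. By Eq. (16), $s\gamma=\gamma_c+O(s)$. Since $\gamma'=-{\cal L}_Y\gamma-\Lambda'$, Eq. (11) gives $s^2\gamma'=-\gamma_c+O(s)$, and hence $(s^2\gamma)'=\gamma_c+O(s)$. As $s\to0$, both matrices in Eq. (8) therefore tend to multiples of $\gamma_c-\frac13\in{\cal S}$. By step 2 we may subtract these constants. What remains is a solution of the form (16), so it equals $w_*$.

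For (d), use Eq. (8) with the gauge couplings set to zero and $m_{1/2}$ replaced by $-A_0$. It shows in particular that $1-3\sigma\hat\gamma$ solves $X'=-{\cal L}_{\hat Y}X$. The gauge-free solution is therefore exactly

$$
\hat A=\tfrac13A_0(1-3\sigma\hat\gamma),\qquad
\hat m^2=\big(m_0^2-\tfrac13|A_0|^2\big)(1-3\sigma\hat\gamma)+|A_0|^2\Big[\tfrac13-\frac{d}{d\sigma}(\sigma^2\hat\gamma)\Big].
$$

Both $\sigma\hat\gamma$ and $d(\sigma^2\hat\gamma)/d\sigma$ are polynomials in $\hat y$ and its conjugate, and both equal $\gamma_c$ at $\hat y=Y_c$. The terms in $|A_0|^2$ cancel in the limit. Taking $B$ and $K$ in Eq. (12) to be the limiting values gives Eq. (20), with $|\hat w-w_c|\le c|\hat y-Y_c|$. Thus $\eta\to0$, and the choice $\theta=\nu$ gives the stated rate.

For (e), take $X\in{\cal S}$ Hermitian. The rotations $e^{i\alpha X}$ fix $Y_0$ and $A_G$, so $X\cdot\hat Y=X\cdot\hat h=0$ for all $\sigma$. By Eqs. (2) and (3), ${\rm Tr}\,X\hat m^2$ is then constant, and so is $\Pi\hat m^2$. ∎

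Parts (a), (c) and (d) together give Eq. (1). Table 1 lists the coefficient of $m_0^2$ for the models of Section 4. Rows A–C agree with Refs. [3], [6] and [9] respectively.

| Model | $H_1$ | $H_2$ | $Q$ | $U$ | $D$ | $L$ | $E$ |
|---|---|---|---|---|---|---|---|
| A | 1 | −1/2 | 1/2 | 0 | 1 | 1 | 1 |
| B | −32/61 | −20/61 | 13/61 | 7/61 | 19/61 | 31/61 | 1/61 |
| C $(\lambda_t,\lambda,\kappa)$ | 2/3 | −2/3 | 5/9 | 1/9 | 1 | 1 | 1 |
| D | −112/89 | −100/89 | 53/89 | 47/89 | 59/89 | 67/89 | 45/89 |
| E | −1/17 | −1/17 | 5/17 | −4/17 | −4/17 | 1/4 | −1/2 |

**Table 1:** Eigenvalues of $1-3\gamma_c$ for the Higgs doublets and the third generation. In model E, $H_1$ is the doublet that couples to $QD_3$ at the fixed point.

The theorem has the following limitations.

- The approach to the limit can be slow. In model B with universal scalar terms the error is $O(R^{-2\nu})$ with $2\nu\simeq0.83$, but no power law holds in general. For singlets with $W=\lambda_1\Phi_1\Phi_2\Phi_3+\lambda_2\Phi_1^3$, write $\gamma_2=\gamma_3=a$ and $\gamma_1=a+b$. Then $(a/b)'=2a$ and $\sigma a\to\frac13$, so $\sigma b$ vanishes only as $1/(2\ln\sigma)$.

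- The part of $h(0)$ that grows with $R$ cannot be arbitrary. A trilinear coupling of order $R$ among singlets absent from $Y$ is not renormalized, and has no limit.

- We have not evaluated the constant in Eq. (18). Outside cases (d) and (e) we show that $K$ is a bounded symmetry generator, but not that it converges as $R\to\infty$.

## 7. Correlations in the Fixed Point Spectrum

Take a real universal gaugino mass. For any superpotential and any initial scalar masses, the theorem gives the tensor sum rule

$$
m^2\cdot Y=m_{1/2}^2\big[Y-(s^2\gamma)'\cdot Y\big] \tag{21}
$$

at the fixed point. It constrains the flavor-changing entries of $m^2$ as well as the diagonal ones.

For a diagonal model define the low-energy quantities

$$
x_p=s|\lambda_p|^2,\qquad z_a=sg_a^2,\qquad k_{pa}=2\sum_{f\in p}C_a(f),\qquad \Gamma_p=(Nx)_p-(kz)_p .
$$

With universal scalar terms, Eqs. (19) and (20) become

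$$
\begin{aligned}
A_p&=m_{1/2}(\Gamma_p-1),\\
m_f^2&=m_0^2(1-3\gamma_{c,f})+m_{1/2}^2\Big[\gamma_{c,f}+2\sum_aC_a(f)z_a(2-b_az_a)-\sum_pn_{fp}x_p(2-\Gamma_p)\Big],
\end{aligned}\tag{22}
$$

where $p$ runs over the surviving couplings. The gauge term is the familiar mass formula for the light generations [2]. For universal gaugino masses, Eq. (22) replaces the iterated integral equations for the soft terms in Refs. [6,7].

When $N$ is invertible the Yukawa couplings can be eliminated. Let $\Sigma_p=\sum_{f\in p}m_f^2$. Then

$$
\frac{\Sigma_p}{m_{1/2}^2}=1-2\Gamma_p+\sum_qN_{pq}x_q\Gamma_q-\sum_ak_{pa}b_az_a^2,\qquad
\Gamma_p=1+\frac{A_p}{m_{1/2}},\qquad x=N^{-1}(\Gamma+kz). \tag{23}
$$

These relations involve only soft parameters and gauge couplings, and by Eq. (21) they hold for nonuniversal scalar masses too.

Equation (23) can be checked against the numerical fixed points published for the singlet model [9]. In our sign convention these have $A_p/m_{1/2}=(-1.77,\,0.42)$ for $(\lambda_t,\lambda)$ and $(-1.73,\,0.43,\,-0.033)$ for $(\lambda_t,\lambda,\kappa)$. We use $b=(\frac{33}5,1,-3)$, $k_t=(\frac{13}{15},3,\frac{16}3)$, $k_\lambda=(\frac35,3,0)$, $k_\kappa=0$, and the weak-scale values $z_1=0.087$, $z_2=0.17$. We adjust $z_3=0.596$ to the first entry of Table 2. The other four entries then follow by substitution.

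| | $\Sigma_t$ ($\kappa=0$) | $\Sigma_\lambda$ ($\kappa=0$) | $\Sigma_t$ | $\Sigma_\lambda$ | $\Sigma_\kappa$ |
|---|---|---|---|---|---|
| Eq. (23) | 6.09 (input) | −2.27 | 6.02 | −2.35 | 0.28 |
| Ref. [9] | 6.09 | −2.28 | 6.02 | −2.34 | 0.29 |

**Table 2:** Scalar mass sums in units of $m_{1/2}^2$.

For the MSSM Higgs sector, the first minimization condition of Ref. [2] reads

$$
\mu^2=\frac{m_{H_1}^2-m_{H_2}^2\tan^2\beta}{\tan^2\beta-1}-\tfrac12M_Z^2-\frac{\Delta T_1}{v\cos2\beta},
$$

where $\Delta T_1$ is the loop tadpole. Equation (22) supplies the scalar masses and trilinear couplings in this condition explicitly.

The tendency toward large $|\mu|$ seen in Ref. [2] is not special to model A. In any diagonal model in which the top coupling survives, $m_Q^2+m_U^2+m_{H_2}^2$ is independent of the initial scalar masses. Whatever these masses add to the two stop mass parameters is subtracted from $m_{H_2}^2$. Model E nearly removes the dependence of $m_{H_2}^2$ on $m_0$, but there $m_0^2$ contributes negatively to $m_U^2$.

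In model B the tree-level relation $M_A^2=(m_{H_1}^2-m_{H_2}^2)/|\cos2\beta|-M_Z^2$ and the condition $M_A^2>0$ require

$$
\frac{m_0^2}{m_{1/2}^2}<\frac13+\frac{61}{12}\Big[3x_t(2-\Gamma_t)-3x_b(2-\Gamma_b)-x_\tau(2-\Gamma_\tau)\Big].
$$

This is a closed form, at the fixed point, of the known preference for small $m_0/m_{1/2}$ at high $\tan\beta$ [18].

## 8. Conclusion

We have extended the fixed point analysis of the supersymmetric spectrum to all renormalizable superpotentials. At one loop the findings are these:

- The quasi-fixed point exists for every direction in the space of Yukawa couplings. Up to a change of basis it is independent of the kinetic terms at the GUT scale.

- Apart from the hypercharge term, the initial scalar masses and aligned trilinear couplings survive only in a symmetry generator $K$. Small additional couplings change the result by an amount bounded uniformly in the size of the large ones.

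- For universal boundary conditions the soft spectrum is given by Eqs. (19) and (20). It is independent of $A_0$, and the coefficient of $m_0^2$ lies in $(-2,1]$ by Eq. (10).

- In diagonal models $\gamma_c$ is the unique solution of a quadratic minimization problem. The same computation covers any model that a linear field redefinition makes diagonal.

## 9. Appendix

**The particular solution**

Let ${\cal D}=d/ds+{\cal L}_Y$ and $v=\gamma\cdot Y$. From $Y'=-\frac12v$ we have $P'=-\frac12[P(v,Y)+P(Y,v)]=-2{\cal L}_Y\gamma$. Also $Y''=-\frac12\gamma'\cdot Y+\frac14\gamma\cdot v$. Equation (2) gives

$$
P(\gamma\cdot v,Y)+P(Y,\gamma\cdot v)=2P(v,v)+[\gamma,[\gamma,P]]=2P(v,v),
$$

because $\gamma$ commutes with $P$. Hence $P''=-2{\cal L}_Y\gamma'+P(v,v)$, and

$$
{\cal D}1=\tfrac32P,\qquad {\cal D}\gamma=-\Lambda',\qquad {\cal D}\gamma'=\tfrac12P(v,v)-\Lambda'' .
$$

It follows that

$$
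\begin{aligned}
{\cal D}\big(s\gamma-\tfrac13\big)&=-(\Lambda+s\Lambda'),\\
{\cal D}\big(\tfrac13-2s\gamma-s^2\gamma'\big)&=-\tfrac12P(sv-Y,\,sv-Y)+2\Lambda+4s\Lambda'+s^2\Lambda'' .
\end{aligned}
$$

For universal gaugino masses $M_a=m_{1/2}(1-b_ag_a^2s)$. Therefore

$$
2\sum_ag_a^2M_aC_a=m_{1/2}(\Lambda+s\Lambda'),\qquad
4\sum_ag_a^2|M_a|^2C_a=|m_{1/2}|^2(2\Lambda+4s\Lambda'+s^2\Lambda'').
$$

Since $h=m_{1/2}(sv-Y)$, Eq. (8) solves Eqs. (3) and (4).

**Independence of the kinetic terms**

This is the convexity argument of Kempf and Ness [15]. Let $\hat Y_1,\hat Y_2$ be gauge-free solutions with $\hat Y_2(0)=G_0\circ\hat Y_1(0)$. Define $G(\sigma)$ by

$$
\frac{dG}{d\sigma}=-\tfrac12\hat\gamma_2G+\tfrac12G\hat\gamma_1,\qquad G(0)=G_0 .
$$

Then $G\circ\hat Y_1$ and $\hat Y_2$ satisfy the same linear equation, so they are equal. Write $G=Ue^X$ with $U$ unitary and $X$ Hermitian. The matrix $H=G^\dagger G=e^{2X}$ obeys $dH/d\sigma=-G^\dagger\hat\gamma_2G+\frac12\{\hat\gamma_1,H\}$. Differentiating ${\rm Tr}(\ln H)^2$ gives

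$$
\frac{d|X|^2}{d\sigma}={\rm Tr}\,X\big(\hat\gamma_1-U^\dagger\hat\gamma_2U\big).
$$

Put $Z_\alpha=e^{\alpha X}\circ\hat y_1$. Then $\sigma\hat\gamma_1=\frac12P(Z_0,Z_0)$ and $\sigma U^\dagger\hat\gamma_2U=\frac12P(Z_1,Z_1)$. Using Eq. (2) and $\frac{d}{d\alpha}\langle Z_\alpha,X\cdot Z_\alpha\rangle=2|X\cdot Z_\alpha|^2$, we obtain

$$
\frac{d|X|^2}{d\tau}=-\frac13\int_0^1|X\cdot Z_\alpha|^2\,d\alpha .
$$

So $X$ is bounded, and the right side tends to zero along some sequence $\tau_j\to\infty$. Along a subsequence, $X\to X_\infty$ and $U\to U_\infty$. The limiting integrand is continuous and nonnegative with zero integral. It therefore vanishes at $\alpha=0$, which means $X_\infty\cdot Y_{c,1}=0$. Hence $Y_{c,2}=U_\infty e^{X_\infty}\circ Y_{c,1}=U_\infty\circ Y_{c,1}$.

**Approach of the soft terms to ${\cal S}$**

In the gauge-free evolution

$$
\frac{d\hat A}{d\tau}=-{\cal L}_{\hat y}\hat A,\qquad
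\frac{d\hat m^2}{d\tau}=-{\cal L}_{\hat y}\hat m^2-\tfrac12P(\hat A\cdot\hat y,\hat A\cdot\hat y).
$$

Both matrices are bounded, as noted after Eq. (7). Integrating $d|\hat A|^2/d\tau$ shows that ${\rm Tr}\,\hat A^\dagger{\cal L}_{\hat y}\hat A$ is integrable in $\tau$. By Eq. (5), so is $|\hat A\cdot\hat y|^2$. Integrating $d|\hat m^2|^2/d\tau$ then shows that ${\rm Tr}\,\hat m^2{\cal L}_{\hat y}\hat m^2$ is integrable.

Since ${\cal L}_{\hat y}$ is bounded and nonnegative, $|{\cal L}_{\hat y}X|^2\le c\,{\rm Tr}\,X^\dagger{\cal L}_{\hat y}X$. Thus $d\hat A/d\tau$ is square integrable, and $d\hat m^2/d\tau$ is the sum of a square integrable and an integrable function. For any fixed $\ell$, the variation of both matrices over $[\tau-\ell,\tau]$ therefore tends to zero as $\tau\to\infty$.

The integrals of the two quadratic forms over this interval also tend to zero, and $\hat y\to Y_c$. It follows that ${\rm Tr}\,\hat A^\dagger{\cal L}_{Y_c}\hat A\to0$ and ${\rm Tr}\,\hat m^2{\cal L}_{Y_c}\hat m^2\to0$. As ${\cal L}_{Y_c}$ is positive definite on the orthogonal complement of ${\cal S}$, we get $\hat A-\Pi\hat A\to0$ and $\hat m^2-\Pi\hat m^2\to0$.

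With the choice (13), $|\hat w(R^2s)-w_c|$ consequently tends to zero uniformly for $e^{-\ell}s_1\le s\le s_1$. Smaller values of $s$ contribute at most $ce^{-\theta\ell}$ to the supremum in Eq. (12). Since $\ell$ is arbitrary, $\eta(R)\to0$.

## References

[1] C. T. Hill, Phys. Rev. D24 (1981) 691; see also B. Pendleton and G. G. Ross, Phys. Lett. B98 (1981) 291.

[2] V. Barger, M. S. Berger and P. Ohmann, Phys. Rev. D49 (1994) 4908, hep-ph/9311269.

[3] L. E. Ibáñez and C. López, Nucl. Phys. B233 (1984) 511; M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, Nucl. Phys. B419 (1994) 213.

[4] S. P. Martin, arXiv:2310.11567 and arXiv:2608.04182.

[5] J. A. Casas, J. R. Espinosa and H. E. Haber, Nucl. Phys. B526 (1998) 3, hep-ph/9801365.

[6] D. Kazakov and G. Moultaka, Nucl. Phys. B577 (2000) 121, hep-ph/9912271, building on G. Auberson and G. Moultaka, Eur. Phys. J. C12 (2000) 331.

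[7] Y. Mambrini, G. Moultaka and M. Rausch de Traubenberg, hep-ph/0101237.

[8] Y. Mambrini and G. Moultaka, hep-ph/0103270.

[9] R. B. Nevzorov and M. A. Trusov, hep-ph/0112301; the values quoted are from Eqs. (12)–(14).

[10] I. Jack and D. R. T. Jones, hep-ph/9809250.

[11] M. Lanzagorta and G. G. Ross, hep-ph/9507366; P. M. Ferreira, I. Jack and D. R. T. Jones, hep-ph/9506467.

[12] T. Kobayashi and H. Terao, hep-ph/0103028; A. E. Nelson and M. J. Strassler, hep-ph/0104051.

[13] K. Choi, K.-S. Jeong and K. Okumura, hep-ph/0504037, Eq. (3.4).

[14] D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, arXiv:1005.3546.

[15] G. Kempf, Ann. Math. 108 (1978) 299; G. Kempf and L. Ness, Lecture Notes in Math. 732 (1979) 233; L. Ness, Amer. J. Math. 106 (1984) 1281; E. Lerman, Enseign. Math. 51 (2005) 117, which presents a convergence argument of J. J. Duistermaat.

[16] S. P. Martin and M. T. Vaughn, Phys. Rev. D50 (1994) 2282; the one-loop equations are also Eqs. (3) and (4) of Ref. [10].

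[17] S. Łojasiewicz, "Sur les trajectoires du gradient d'une fonction analytique," Seminari di Geometria 1982–1983, Università di Bologna (1984) 115.
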